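\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Popular Branchings Without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Suppose each node of a digraph has a partial order on the edges entering it. A branching is
\emph{popular} if no other branching beats it in a vote among the nodes. Kavitha, Kir\'aly,
Matuschke, Schlotter, and Schmidt-Kraepelin used linear programming duality to prove that one can
find a popular branching, or decide that there is none, in polynomial time. We give a short
elementary proof of their theorem. Once a root is added to the graph, every popular solution contains
a special subtree, which we call a \emph{block}, and any block whatsoever may be contracted into the
root. Hence a greedy algorithm solves the problem.
\end{abstract}

\section{Introduction}
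\label{sec:intro}

Consider a digraph $G$, possibly with parallel edges, in which each node has a strict partial order on
the edges entering it. A \emph{branching} is an acyclic set of edges, at most one of which enters any
given node. A node compares two branchings by the edges it receives in them, and finds any edge better
than none. We write $\phi(B,B')$ for the number of nodes that strictly prefer $B$ to $B'$.

\begin{definition}
A branching $B$ is \emph{popular} if no branching $B'$ has $\phi(B',B)>\phi(B,B')$.
\end{definition}

\noindent{\bf Delegating votes.}
This notion is due to Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS},
whose motivation was liquid democracy. There an edge $(x,y)$ means that $y$ is willing to hand her vote
to $x$, and a popular branching is a cycle-free choice of delegations that would survive a vote
against any other such choice.

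They also observed that there may be no such choice. Take a bidirected 4-cycle $a,b,d,c$, where the
edges between $a$ and $b$ and between $c$ and $d$ are first choices, and the other edges are second
choices. We will see in Section~\ref{sec:blocks} why this graph has no popular branching.

\subsection{The Problem and the Result}

We give a new proof of the main theorem of~\cite{KKMSS}.

\begin{theorem}[\cite{KKMSS}]
\label{thm:main}
For digraphs whose nodes have arbitrary partial orders on their incoming edges, one can in polynomial
time either find a popular branching or decide that none exists.
\end{theorem}

The proof consists of four short lemmas and relies on no earlier result. The algorithm needs only graph
search, and can be implemented within the $O(mn^2)$ time bound of~\cite{KKMSS} for $n$ nodes and $m$
edges. We do not treat the other results of that paper, such as those on the popular branching
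polytope and on approximate popularity.

\subsection{Background and Earlier Work}

Popularity goes back to G\"ardenfors~\cite{Gar}. For matchings with one-sided preferences, Abraham,
Irving, Kavitha, and Mehlhorn~\cite{AIKM} gave a combinatorial characterization and an efficient
algorithm when preferences are rankings, with or without ties.

The original proof of Theorem~\ref{thm:main} starts from the min-cost arborescence LP and the
existence of an integral optimal dual solution with laminar support~\cite{Ful}. Complementary slackness
turns this solution into a two-layered certificate of popularity. The algorithm computes a second
family of sets, which is proved to be laminar as well. Two further lemmas compare the two families and
reduce the problem to finding an arborescence in an auxiliary graph.

Kavitha, Makino, Schlotter, and Yokoi~\cite{KMSY} gave another proof by solving a more general problem
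in matroid intersection. They use LP duality, certificates that are chains of edge sets, and the strong
exchange property of matroids. Natsui and Takazawa~\cite{NT} carried the dual approach over to weighted
voters with weak rankings, under a restriction on the weights. Iwamasa, Kobayashi, Mahara, and
Takazawa~\cite{IKMT} recently handled arbitrary weights and matroids by exchange arguments, in a model
with strict rankings. To our knowledge, every earlier proof that covers partial orders goes through LP
duality.

\medskip
\noindent{\bf Techniques.}
From~\cite{KKMSS} we take the added root, the definition of safe edges, and the shrinking loop in
step~\ref{step:shrink} of the algorithm, together with its monotonicity. Our blocks correspond to the
outer sets of their certificates that are entered from the root, and Lemma~\ref{lem:vote} is the count
that underlies such a set. Refuting popularity by promoting two voters at the expense of one is an idea
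from the theory of popular matchings~\cite{AIKM,Mes}.

Two things are new. First, we never describe a whole solution. We commit to one arbitrary block and
recurse (Lemma~\ref{lem:contract}), so we need not know how different sets intersect, or how the
algorithm's sets relate to an unknown popular solution. Second, a block is read off directly from a
popular solution by an exchange of two edges (Lemma~\ref{lem:exists}). Together these steps remove the
linear program, both laminar families, and the auxiliary graph.

\medskip
\noindent{\bf Notation.}
An edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. For edges $e,f$ with the same head, we say
that $e$ \emph{dominates} $f$, written $e\succ f$, if the head prefers $e$ to $f$. If an edge set $A$
has exactly one edge with head $y$, we call this edge $A(y)$. If $A(y)$ and $B(y)$ are defined for all
$y$ in a set $U$, the margin of $A$ over $B$ on $U$ is
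\[
\Delta_U(A,B)=|\{y\in U: A(y)\succ B(y)\}|-|\{y\in U: B(y)\succ A(y)\}|.
\]

\section{Blocks}
\label{sec:blocks}

Delete the loops of $G$, as they lie in no branching. Add a new node $r$ and, for each old node $v$, an
edge $(r,v)$ that $v$ ranks below all its other edges. By an \emph{arborescence} we mean a spanning
out-tree rooted at $r$. A branching of $G$ becomes an arborescence when each node without an incoming
edge takes its edge from $r$. This is a bijection and it changes no vote, so our task is to find a
popular arborescence.

For the sake of induction, we forget that the new edges are ranked last. An \emph{instance} is a
loopless digraph $D=(V\cup\{r\},E)$ with preferences, in which no edge enters $r$ and every node of $V$
has at least one edge from~$r$. An arborescence $A$ is popular if $\Delta_V(A,B)\ge 0$ for all
arborescences $B$.

Let $X\subseteq V$. An edge with head $y\in X$ is \emph{safe for $X$} if no edge dominates it and it
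dominates every edge $(w,y)$ with $w\notin X$. Let $S(X)$ be the set of these edges. No edge dominates
itself, so both ends of an edge of $S(X)$ lie in $X$. It is also clear that $Y\subseteq X$ implies
$S(Y)\subseteq S(X)$.

\begin{definition}
Let $v\in X\subseteq V$. A \emph{block} on $X$ with \emph{entry-point} $v$ is an out-tree $T$ with root
$r$ and node set $X\cup\{r\}$ such that
\begin{enumerate}
\item[(B1)] $T(v)$ has tail $r$, and every edge that dominates $T(v)$ has its tail in $X$;
\item[(B2)] $T(y)\in S(X)$ for all $y\in X\setminus\{v\}$.
\end{enumerate}
\end{definition}

A block never loses a vote among its own nodes.

\begin{lemma}
\label{lem:vote}
If $T$ is a block on $X$, then $\Delta_X(T,B)\ge 0$ for every arborescence $B$.
\end{lemma}
\begin{proof}
By (B2), the only node of $X$ that can prefer $B$ to $T$ is the entry-point~$v$. Suppose it does. Then
the tail of $B(v)$ lies in $X$ by (B1). Since $B$ reaches $X$ from~$r$, some other node $y\in X$ has
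the tail of $B(y)$ outside $X$. By (B2), $y$ prefers $T$ to $B$, which cancels the vote of $v$. \qed
\end{proof}

For a block $T$ on $X$, let $D/T$ be the instance obtained by contracting $X$ into~$r$. That is, delete
all edges with head in $X$, move the tail of every remaining edge that starts in $X$ to $r$, and delete
$X$. Edges keep their identities, so the remaining nodes keep their preferences.

If $B$ is an arborescence of $D$, then its edges with heads outside $X$ form an arborescence $B/T$ of
$D/T$. If $C$ is an arborescence of $D/T$, then $T\cup C$ is an arborescence of $D$. In both cases,
following edges backwards from any node leads to $r$.

\begin{lemma}
\label{lem:contract}
Let $T$ be any block of $D$.
\begin{enumerate}
\item[(i)] If $C$ is a popular arborescence of $D/T$, then $T\cup C$ is popular in $D$.
\item[(ii)] If $A$ is a popular arborescence of $D$, then $A/T$ is popular in $D/T$.
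\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a block on $X$ and put $U=V\setminus X$. For all arborescences $B$ of $D$ and $C$ of $D/T$,
Lemma~\ref{lem:vote} gives
\[
\Delta_V(T\cup C,\,B)\;=\;\Delta_X(T,B)+\Delta_U(C,\,B/T)\;\ge\;\Delta_U(C,\,B/T).
\]
If $C$ is popular, then the right side is nonnegative for every $B$, which proves~(i). If $B=A$ is
popular, then the left side is nonpositive for every $C$, which proves~(ii). \qed
\end{proof}

It remains to see that there is a block to contract. To find one, we fix a child of the root and
collect the nodes at whose expense it could be promoted.

\begin{lemma}
\label{lem:exists}
If $V\ne\emptyset$, then every popular arborescence contains a block.
\end{lemma}
\begin{proof}
Let $A$ be popular and let $v$ be a child of $r$ in $A$. Say that a node $y$ \emph{gains} in an
arborescence $B$ if $B(y)\succ A(y)$, and \emph{loses} in $B$ if $A(y)\succ B(y)$. In no arborescence
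do more nodes gain than lose. Let
\[
X=\{v\}\cup\{y\in V:\text{in some arborescence, $v$ gains and no node other than $y$ loses}\}.
\]
We show that $T=\{A(y):y\in X\}$ is a block on $X$ with entry-point $v$.

Given an arborescence $B$ and an edge $f=(x,y)$, form $B[f]$ as follows. Replace $B(y)$ by $f$ and,
unless $x=r$, replace $B(x)$ by an edge from $r$. If $x=v$, choose $A(v)$ as this edge. Then $r$
reaches $x$ and $y$ in $B[f]$, and going backwards from any other node we follow $B$ until we meet $r$,
$x$, or $y$. So $B[f]$ is an arborescence.

\smallskip
\emph{Condition (B1).} Suppose $f=(x,v)$ dominates $A(v)$. In $A[f]$, node $v$ gains and no node other
than $x$ loses. Some node must lose, so $x\ne r$, and thus $x\in X$.

\smallskip
\emph{Condition (B2).} Let $y\in X\setminus\{v\}$, and let $B$ be an arborescence in which $v$ gains
and no node other than $y$ loses. Take any edge $f=(x,y)$ that $A(y)$ does not dominate. Then no node
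other than $x$ loses in $B[f]$. We claim that $x\in X$ and that $y$ does not gain in $B[f]$.
\begin{itemize}
\item If $x=v$, then $x\in X$, and $x$ has the edge $A(v)$ in $B[f]$. So nobody loses in $B[f]$, and
hence nobody gains.
\item If $x\ne v$, then $v$ still gains in $B[f]$. So $x$ must lose, and $v$ is the only node that
gains. In particular $x\ne r$, and $B[f]$ shows that $x\in X$.
\end{itemize}
By the claim, $A(y)$ dominates every edge $(x,y)$ with $x\notin X$, and no edge dominates $A(y)$. That
is, $A(y)\in S(X)$.

\smallskip
Finally, we now know that the parent in $A$ of each node of $X$ lies in $X\cup\{r\}$. Hence $T$ is an
out-tree with root $r$ and node set $X\cup\{r\}$. \qed
\end{proof}

In the example of Section~\ref{sec:intro}, undominated edges lead from $a$ only to $b$ and back. A
block with entry-point $a$ would thus have $X\subseteq\{a,b\}$, and $(c,a)\succ(r,a)$ would violate
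(B1). By symmetry there is no block at all, and so no popular branching.

\section{A Greedy Algorithm for Popular Branchings}
\label{sec:algo}

The algorithm contracts blocks for as long as it can. It starts with $A=\emptyset$, and
$D=(V\cup\{r\},E)$ always denotes the current instance.

\begin{enumerate}
\item\label{step:start} If $V=\emptyset$, return $A$.
\item\label{step:shrink} For each $v\in V$, set $X_v=V$. Then keep replacing $X_v$ by the set of nodes
reachable from $v$ along edges of $S(X_v)$, until $X_v$ no longer changes.
\item\label{step:test} Look for an edge $e=(r,v)$ such that every edge dominating $e$ has its tail in
$X_v$. If there is none, report that no popular arborescence exists and stop.
\item\label{step:contract} Let $T$ consist of $e$ and an out-tree in $S(X_v)$ with root $v$ and node
set $X_v$. Add $T$ to $A$, replace $D$ by $D/T$, and go to step~\ref{step:start}.
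\end{enumerate}

\paragraph{\bf Correctness.}
We first check that steps~\ref{step:shrink}--\ref{step:contract} find a block whenever there is one.

\begin{lemma}
\label{lem:find}
If $D$ has a block, then step~\ref{step:test} finds an edge. If step~\ref{step:test} finds an edge,
then the tree $T$ in step~\ref{step:contract} exists and is a block.
\end{lemma}
\begin{proof}
Say that $v$ \emph{spans} a set $Y\subseteq V$ if $v\in Y$ and $v$ reaches all of $Y$ along edges of
$S(Y)$. Edges of $S(X_v)$ stay inside $X_v$, so this set can only shrink. Thus the loop for $v$ ends
after at most $|V|$ searches, and then $v$ spans $X_v$. This gives the second statement.

Throughout the loop,
\begin{equation}
\label{eq:inv}
X_v \text{ contains every set $Y$ that $v$ spans.}
\end{equation}
Indeed, this holds at the start, and $Y\subseteq X_v$ implies $S(Y)\subseteq S(X_v)$, so the next
search again reaches all of $Y$. Now let $T'$ be a block on $Y$ with entry-point $v$. By (B2), $v$
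spans $Y$, so $Y\subseteq X_v$. By (B1), $T'(v)$ passes the test in step~\ref{step:test}. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
We show by induction on $|V|$ that the algorithm is correct on every instance. If $V=\emptyset$, the
empty arborescence is popular. Let $V\ne\emptyset$. If step~\ref{step:test} fails in the first round,
then $D$ has no block by Lemma~\ref{lem:find}, and so no popular arborescence by
Lemma~\ref{lem:exists}.

Otherwise the algorithm finds a block $T$ and continues with the smaller instance $D/T$. By induction
there are two cases. Either it finds a popular arborescence $C$ of $D/T$ and returns $T\cup C$, which
is popular in $D$ by Lemma~\ref{lem:contract}(i). Or it correctly reports that $D/T$ has no popular
arborescence, and then $D$ has none by Lemma~\ref{lem:contract}(ii).

With $n$ nodes in $V$ there are at most $n$ contractions, and at most $n^2$ graph searches per round.
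So the algorithm runs in polynomial time. \qed

\paragraph{\bf A faster implementation.}
The proof is complete, but a little bookkeeping also recovers the time bound of~\cite{KKMSS}. Let
$n=|V|$ and $m=|E|\ge n$ in the initial instance. Instead of resetting $X_v$ in each round, keep it and
only drop the contracted nodes. This preserves~\eqref{eq:inv}, since contraction does not change $S(Y)$
for a set $Y$ of remaining nodes. Every search from $v$ now either shrinks $X_v$ or is the last search
from $v$ in its round. So there are $O(n^2)$ searches in all, each taking $O(m)$ time.

Read the preferences once, recording for each edge $e$ with head $y$ and each node $z$ whether some
edge $(z,y)$ dominates $e$, and whether some edge $(z,y)$ is not dominated by $e$. For each $v$,
maintain which edges lie in $S(X_v)$ and which are dominated by an edge with tail outside $X_v$. The
table lets us update this information in $O(m)$ time whenever a node leaves $X_v$, which happens at
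most $n^2$ times overall. Hence the algorithm takes $O(mn^2)$ time once the preferences have been read.

\end{document}
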